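# Complete One-Loop Formulas for $A\to Z\gamma\gamma$ in Renormalizable Gauge Theories and Their Applications

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the one-loop amplitude for $A\to Z\gamma\gamma$, where $A$ is a CP-odd scalar, in an arbitrary CP-conserving renormalizable gauge theory. Existing formulas contain Higgs-pole diagrams and fermion boxes. We add the three remaining classes: boxes with two different charged scalars, with a charged scalar and a gauge boson, and with two different gauge bosons. The result involves only physical masses and couplings, and it converts directly to Passarino–Veltman functions. It reproduces the known fermion box, and calculations in two gauges agree. In the Triplet-Higgs Model the previously omitted $W^\pm H^\mp$ box is needed for gauge independence and is of the same order in the triplet vacuum expectation value as every other term. At the decay threshold it raises the width by a factor above 40 for $122\le M_{H^\pm}\le200$ GeV.

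## 1. Introduction

Most extensions of the Standard Model (SM) Higgs sector contain a CP-odd scalar $A$, and the LHC experiments search for it in final states with a $Z$ boson [1]. The decay $A\to Z\gamma\gamma$ first arises at one loop, so it probes the charged spectrum of the theory.

Sánchez-Vélez and Tavares-Velasco computed this decay in the Two-Higgs-Doublet Model (THDM) and in the minimal supersymmetric model [2]. The crossed processes $\gamma\gamma\to ZA$ and $gg\to ZA$ were treated in Refs. [3, 4], and Ref. [3] includes chargino boxes with two different masses. Tran, Nguyen and Phan [5] gave general formulas and applied them to the THDM with vector-like fermions (VLFs) and to the Triplet-Higgs Model (THM). The related decay $A\to ZZ\gamma$ was studied recently in Ref. [6]. In Refs. [2, 3, 5, 6] only fermions run in the boxes. Loops of two different bosons are known for the two-body decay $h\to Z\gamma$ [7, 8], but we have found no counterpart for $A\to Z\gamma\gamma$.

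Bosonic boxes occur whenever both $Z$ and $A$ couple to a pair of different charged bosons, as they already do in the THM. Here we compute all of them, which completes the one-loop amplitude for any gauge group and any matter content. We use three established tools: the background-field method [9], the second-order form of fermion loops [10], and the parameter integrals and partial integrations of the string-inspired formalism [11]. The work is analytic throughout.

Section 2 gives the amplitude, its checks and the decay rate. Section 3 treats specific models, and Section 4 concludes. Appendices A and B contain the derivation, and Appendix C repeats the bosonic part in the unitary gauge.

## 2. General formulas for the one-loop decay $A\to Z\gamma\gamma$

Consider a renormalizable, spontaneously broken, CP-conserving gauge theory. Besides $A$ and $Z$ it has CP-even neutral scalars $\phi$, charged scalars $H_i$, massive charged gauge bosons $W_a$ and charged fermions $\psi_f$, with masses $M_\phi$, $m_i$, $M_a$ and $m_f$. Each index counts a particle–antiparticle pair once and includes colour. We write $P_\mu=iD_\mu=i\partial_\mu+eQ\mathcal A_\mu$, where $\mathcal A$ is the photon field. Table 1 defines the couplings.

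| Fields | Lagrangian |
|---|---|
| $AZ\phi$ | $g_\phi Z^\mu(A\partial_\mu\phi-\phi\,\partial_\mu A)$ |
| $\phi$ (diagonal terms) | $\phi\,(g_{\phi a}W_a^\dagger\cdot W_a-g_{\phi i}H_i^\dagger H_i-g_{\phi f}\bar\psi_f\psi_f)$ |
| $H_iH_j$ | $H_i^\dagger(z_{ij}\{Z_\mu,P^\mu\}-iy_{ij}A)H_j$ |
| $H_iW_a$ | $z_{ia}H_i^\dagger Z\cdot W_a+y_{ia}W_a^\mu[A(D_\mu H_i)^\dagger-H_i^\dagger\partial_\mu A]+\text{h.c.}$ |
| $W_aW_b$ | Yang–Mills terms with $P\to P\delta_{ab}+z_{ab}Z$, plus $iy_{ab}A\,W_a^\dagger\cdot W_b$ |
| $\psi_f\psi_g$ | $\bar\psi_f[\not Z(z^V_{fg}+z^A_{fg}\gamma_5)-iA(y^S_{fg}+y^P_{fg}\gamma_5)]\psi_g$ |

*Table 1. Couplings of the physical fields. By CP invariance all can be taken real. The matrices $y_{ij}$, $y_{ab}$ and $y^S$ are antisymmetric, while $z_{ij}$, $z_{ab}$, $z^V$, $z^A$ and $y^P$ are symmetric. In the SM, $z_{WW}=gc_W$.*

For $A(p)\to Z(k_1)\gamma(k_2)\gamma(k_3)$, let $\varepsilon_j$ be the outgoing polarization vectors and set
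$$k_{ij}=(k_i+k_j)^2,\quad s=k_{23},\quad \kappa_j=k_{1j}-M_Z^2,\quad f_j^{\mu\nu}=k_j^\mu\varepsilon_j^\nu-k_j^\nu\varepsilon_j^\mu,\quad \chi=\tfrac12\mathrm{tr}(f_2f_3).$$
In matrix notation for Lorentz indices, the amplitude is
$$\mathcal M=\frac{i\alpha}{\pi}\sum_{n=1}^3F_nT_n+(2\leftrightarrow3),\tag{1}$$
$$T_1=\frac2s(k_2f_3k_1)(\varepsilon_1f_2k_1),\qquad T_2=\varepsilon_1f_2f_3k_1,\qquad T_3=\chi\;\varepsilon_1\cdot k_2 .$$
These are the structures that multiply $\mathcal F_{211}$, $\mathcal F_{231}$ and $\mathcal F_{232}$ in Ref. [5].

All boxes with a given pair of masses combine into one integral over $(\tau_1,\tau_2,\tau_3)\in[0,1]^3$. Define
$$\theta_{ij}=\theta(\tau_i-\tau_j),\quad \sigma_{ij}=\mathrm{sgn}(\tau_i-\tau_j),\quad b_{ij}=\min(\tau_i,\tau_j)-\tau_i\tau_j,\quad d_{ij}=\theta_{ji}-\tau_j,$$
$$\langle K\rangle_{mm'}=\int\frac{d^3\tau\,K}{\Delta^2},\qquad \Delta=\tau_1m^2+(1-\tau_1)m'^2-M_Z^2b_{11}-\kappa_2b_{12}-\kappa_3b_{13}-s\,b_{23}-i0.\tag{2}$$
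With $\Omega=(d_{21}d_{31},\,d_{23}d_{31},\,d_{23}d_{32})$ and $\Lambda=(d_{31},d_{31},d_{32})$, the required three-component kernels are
$$\begin{aligned}
K^S&=2d_{12}\,\Omega,\\
K^W&=\Omega-\theta_{12}\Lambda+\theta_{12}\theta_{23}\,(0,1,1),\\
K^\sigma&=(2d_{31},\ \sigma_{12}\sigma_{23}\sigma_{31},\ 2d_{12}),\\
K^N&=4\Omega-2\sigma_{12}\Lambda+\sigma_{12}\sigma_{23}\,(0,1,1)+(0,0,1),
\end{aligned}\tag{3}$$
together with $K^E=4K^S+K^\sigma$.

**Main result.** The complete one-loop form factors $\mathbf F=(F_1,F_2,F_3)$ are $\mathbf F=\mathbf F^\phi+\mathbf F^{HH}+\mathbf F^{WH}+\mathbf F^{WW}+\mathbf F^{\psi}$, where
$$\mathbf F^\phi=(0,0,1)\sum_\phi\frac{4g_\phi\,\mathcal P_\phi}{M_\phi^2-s},\tag{4}$$
$$\mathbf F^{HH}=-\sum_{i,j}Q^2z_{ij}y_{ij}\,\langle K^S\rangle_{ij},\tag{5}$$
$$\mathbf F^{WH}=\sum_{a,i}Q^2z_{ia}y_{ia}\,\langle\rho_{ai}K^S-4K^W\rangle_{ai},\tag{6}$$
$$\mathbf F^{WW}=-\sum_{a,b}Q^2z_{ab}y_{ab}\Big\langle(2+\rho_{ab})K^S+2K^\sigma+2\,\frac{M_b^2-M_a^2+M_Z^2}{M_b^2}K^W\Big\rangle_{ab},\tag{7}$$
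$$\mathbf F^{\psi}=\frac12\sum_{f,g}Q^2\Big\langle z^V_{fg}y^S_{fg}(m_+K^E-m_-K^N)+z^A_{fg}y^P_{fg}(m_-K^E-m_+K^N)\Big\rangle_{fg}.\tag{8}$$
The sums run over ordered pairs of equal charge $Q$, and the subscripts on the brackets specify the masses $m,m'$ in Eq. (2). We have used $m_\pm=m_f\pm m_g$ and
$$\rho_{ai}=\frac{M_A^2+M_a^2-m_i^2}{M_a^2},\qquad \rho_{ab}=\frac{(M_a^2+M_b^2+M_A^2)(M_a^2+M_b^2-M_Z^2)}{4M_a^2M_b^2}.$$
The pole term contains the familiar triangle functions,
$$\mathcal P_\phi=\sum_aQ^2g_{\phi a}\Big[\Big(3+\frac{M_\phi^2}{2M_a^2}\Big)J_a-2I_a\Big]+\sum_iQ^2g_{\phi i}J_i+\sum_fQ^2g_{\phi f}m_f(I_f-4J_f),\tag{9}$$
with $I=-C_0$ and $J=-C_{12}$ at arguments $(0,s,0,m^2,m^2,m^2)$. Near a resonance one inserts the width of $\phi$ in the denominator of Eq. (4), as usual.

Equations (5)–(7) are the new contributions. Equation (4) is known [2, 5], and Eq. (8) is a compact form of the fermion boxes treated in Ref. [3].

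**Passarino–Veltman form.** In each of the six regions $\tau_i<\tau_j<\tau_l$, substitute
$$\tau_l=1-x_3,\qquad\tau_j=1-x_2-x_3,\qquad\tau_i=1-x_1-x_2-x_3.$$
The kernels become polynomials of degree at most three. In the conventions of LoopTools and Collier [12], the integral is obtained by replacing $1\to D_0$ and $x_{r_1}\cdots x_{r_n}\to(-1)^nD_{r_1\dots r_n}$. The momentum arguments are $(k_i^2,k_j^2,k_l^2,M_A^2,k_{ij},k_{jl})$. Propagators before the $Z$ vertex have mass $m$, and those after it have mass $m'$. All these functions are ultraviolet finite.

**Checks.**

1. For equal masses, $\tau\to1-\tau$ identifies the six regions in pairs. The three components of $K^N/2$ in the three remaining regions reproduce all nine brackets in Eqs. (24)–(26) of Ref. [5]. For example, for $\tau_1<\tau_2<\tau_3$,
$$\tfrac12K^N_2=-\tfrac12+x_1+x_2-x_3+2x_3(x_1+x_2+x_3),$$
which gives $-\frac12D_0-D_1-D_2+D_3+2(D_{13}+D_{23}+D_{33})$.

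2. The unitary gauge gives the same total amplitude (Appendix C). The pole diagrams alone differ between the two gauges by
$$\delta F_3=-\sum_a\frac{2Q^2J_a}{M_a^2}\sum_\phi g_\phi g_{\phi a}.\tag{10}$$
The bosonic boxes cancel this difference because
$$\sum_\phi g_\phi g_{\phi a}=\sum_iz_{ia}y_{ia}-\sum_bz_{ab}y_{ab}\frac{M_a^2+3M_b^2-M_Z^2}{2M_b^2},\tag{11}$$
which is a unitarity sum rule of the type studied in Ref. [13]. Whenever Eq. (10) is nonzero, an amplitude made only of poles and fermion boxes is gauge dependent.

3. The factors $\rho_{ai}$ and $2+\rho_{ab}$ are those that appear in the corresponding $h\to Z\gamma$ loops [8].

**Decay rate.** Choose $\varepsilon_2$ and $\varepsilon_3$ orthogonal to both $k_2$ and $k_3$, and put $e_j=\varepsilon_j\cdot k_1$. Then
$$\sum_nF_nT_n=(\varepsilon_1\cdot k_2)\,[F_1e_2e_3+U_2\,\varepsilon_2\cdot\varepsilon_3]+V_2\,(\varepsilon_1\cdot\varepsilon_2)\,e_3,\tag{12}$$
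$$U_2=-\tfrac12(\kappa_3F_2+sF_3),\qquad V_2=-\tfrac12(\kappa_2F_1+sF_2).$$
Write $k_1=(\kappa_3k_2+\kappa_2k_3)/s+q$, so that $p_T^2\equiv-q^2=\kappa_2\kappa_3/s-M_Z^2$. Summing over photon polarizations parallel and orthogonal to $q$, and over the $Z$ polarizations, gives
$$\sum_{\rm pol}|\mathcal M|^2=\frac{\alpha^2}{\pi^2}\Big[\mathcal Q(U_2,U_3)+\mathcal Q(X_2,X_3)+p_T^2\big(|V_2|^2+|V_3|^2\big)\Big],\tag{13}$$
$$X_2=p_T^2F_1-U_2+\frac{\kappa_3}{s}(V_2+V_3),\qquad \mathcal Q(X,Y)=\frac{|\kappa_2X+\kappa_3Y|^2}{4M_Z^2}-s\,\mathrm{Re}(XY^*).$$
Here $U_3,V_3,X_3$ follow by $\kappa_2\leftrightarrow\kappa_3$. Over the full Dalitz region,
$$\Gamma=\frac1{512\pi^3M_A^3}\int ds\,dk_{13}\sum_{\rm pol}|\mathcal M|^2 .\tag{14}$$
This includes the factor $1/2$ for identical photons, which is absent from Eq. (42) of Ref. [5].

**Soft photons and heavy loops.** When $s$, $\kappa_2$ and $\kappa_3$ are negligible in $\Delta$, the $\tau_2$ and $\tau_3$ integrals are elementary. Put $x=\tau_1$ and $\bar x=1-x$. From $\int d\tau_3\,\Omega=(0,\frac12x\bar x-b_{12},-\frac12b_{22})$ and $\int d\tau_3\,\Lambda=0$ we find
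$$\begin{aligned}
K^S&\to\tfrac1{12}(x-\bar x)\,(0,\ 2x\bar x,\ 1+2x\bar x),&\quad K^\sigma&\to(0,\ 0,\ \bar x-x),\\
K^W&\to(0,\ \tfrac12x^2,\ \tfrac12x^2-\tfrac1{12}),& K^N&\to(0,\ -2x\bar x,\ \tfrac23-2x\bar x).
\end{aligned}\tag{15}$$

Now let $\delta=M_A-M_Z\to0$. The structures $T_1,T_2,T_3$ scale as $\delta,\delta^2,\delta^3$. Also $F_1=O(s)=O(\delta^2)$, because at $s=0$ its integrand is a total $\tau_3$ derivative. Hence $F_2$ dominates, and it receives no pole contribution.

For photon energies $E_2+E_3=\delta$ and opening-angle cosine $c$, the bracket in Eq. (13) becomes $2|F_2|^2M_Z^2E_2^2E_3^2(1+c)(3-c)$. With $ds\,dk_{13}=4M_ZE_2E_3\,dE_3\,dc$ we obtain
$$\Gamma\simeq\frac{\alpha^2|F_2|^2}{1680\,\pi^5}\,(M_A-M_Z)^7.\tag{16}$$

## 3. Applications

Below, $g_Z=g/c_W$ and $v=246$ GeV. The THDM and THM parameters are those of Ref. [5].

### 3.1. THDM

The THDM has one charged scalar and no tree-level $ZW^\pm H^\mp$ vertex. Equations (5)–(7) therefore vanish, and the diagrams of Refs. [2, 5] are complete in this model.

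For the VLFs defined in Appendix B of Ref. [5], one has $z^A=y^P=0$, and $A$ couples only to two different mass eigenstates. For the up-type pair,
$$z^V_{12}=g_ZI_3^Us^U_\theta c^U_\theta,\qquad y^S_{12}=-Y_Uc_\beta/\sqrt2 .$$
The equal-mass axial box of Ref. [5] does not describe these fermions. The first term of Eq. (8) does. For a mean mass $m\gg M_A,|m_1-m_2|$, we insert Eq. (15) and $\Delta^{-2}\simeq m^{-4}[1-2(x-\bar x)(m_1-m_2)/m]$ to get
$$\mathbf F^{\rm VLF}\simeq N_CQ^2z^V_{12}y^S_{12}\,\frac{m_1-m_2}{m^4}\Big(0,\ \frac{11}{45},\ \frac7{15}\Big).\tag{17}$$

### 3.2. THM

Let $s_\pm=\sqrt2v_\Delta/v$ and $c_\pm=v_\Phi/v$. The physical states are
$$H^+=-s_\pm\phi^++c_\pm\delta^+,\qquad A=\frac{-\sqrt2s_\pm\chi_\Phi+c_\pm\chi_\Delta}{\sqrt{1+s_\pm^2}}.$$
Equation (B2) and the top Yukawa coupling give
$$z_{HW}=-g_ZM_Ws_\pm c_\pm,\quad y_{HW}=\frac{g}{\sqrt{2(1+s_\pm^2)}},\quad z^A_{tt}=-\frac{g_Z}4,\quad y^P_{tt}=\frac{\sqrt2\,m_ts_\pm}{v\,c_\pm\sqrt{1+s_\pm^2}}.\tag{18}$$
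Thus $\sum_\phi g_\phi g_{\phi W}=z_{HW}y_{HW}\simeq-\frac12g^2g_Zv_\Delta$. By Eq. (10), the amplitude without the $WH$ box is gauge dependent for every $v_\Delta\ne0$.

A small $v_\Delta$ does not make this box negligible. The off-diagonal entry of the CP-even mass matrix [14] is
$$s_\alpha c_\alpha(M_h^2-M_H^2)=v_\Phi v_\Delta\Big[\lambda_1+\lambda_4-\frac{2M_A^2}{v_\Phi^2+4v_\Delta^2}\Big].\tag{19}$$
For bounded quartic couplings, a doublet-like $h$ and $M_H\neq M_h$, this forces $s_\alpha=O(v_\Delta)$. Then $g_h$, $y^P_{tt}$ and all couplings of $H$ in Eq. (9) are $O(v_\Delta)$. No term of the amplitude is of lower order than the $WH$ box.

Equation (19) also affects the benchmark $c_\alpha=0.95$, $M_H=400$ GeV, $v_\Delta\to0$ behind the $O(10^{-2})$ branching ratio of Ref. [5]. At $v_\Delta=1$ MeV it requires $|\lambda_1+\lambda_4|\approx1.7\times10^5$, so it is not a perturbative point of the model.

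At threshold the size of the new box can be bounded in closed form. We neglect all Yukawa couplings except that of the top quark. Equations (6), (8) and (18) give
$$R\equiv\frac{F_2^{WH}}{F_2^{\rm top}}=-3c_\pm^2\,\frac{M_W^2}{m_t^2}\,\frac{\langle4K_2^W-\rho_{WH}K_2^S\rangle_{WH}}{\langle-K_2^N\rangle_{tt}} .$$
Assume $M_{H^\pm}^2\ge M_W^2+M_Z^2$, so that $\rho_{WH}\le0$. Three estimates follow from Eq. (15):

- $\langle K^S_2\rangle_{WH}>0$, because $0<\Delta(x)<\Delta(\bar x)$ for $x>\frac12$.
- $\langle4K^W_2\rangle_{WH}\ge2h(r)/M_W^4$, because $\Delta\le xM_W^2+\bar xM_{H^\pm}^2$. Here $r=M_{H^\pm}^2/M_W^2$ and $h$ is given below.
- $0<\langle-K^N_2\rangle_{tt}\le\frac13(m_t^2-M_Z^2/4)^{-2}$.

Therefore
$$-R\ \ge\ 18\,c_\pm^2\,h(r)\,\frac{(m_t^2-M_Z^2/4)^2}{m_t^2M_W^2},\qquad h(r)=\int_0^1\frac{x^2\,dx}{(x+r\bar x)^2}=\frac{r^2-1-2r\ln r}{(r-1)^3}.\tag{20}$$

For $m_t=172.5$, $M_W=80.38$ and $M_Z=91.19$ GeV, the bound is $71.7\,c_\pm^2h(r)$. The function $h$ is decreasing and equals $0.1055$ at $M_{H^\pm}=200$ GeV. So $-R>7.5$ for $122\le M_{H^\pm}\le200$ GeV and $0<v_\Delta\le5$ GeV. By Eq. (16), including the $WH$ box multiplies the threshold width by
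$$(1+R)^2>42 .\tag{21}$$
The threshold rate itself is tiny, and we do not propose this region as a collider benchmark. It shows that the omitted term can dominate the decay however small $v_\Delta$ is. When $A\to Z\phi$ is open and unsuppressed, the resonance is expected to dominate the total rate, while $F_1$ and $F_2$ still come from boxes alone.

### 3.3. Other models

In the Georgi–Machacek model [15], with $A=H_3^0$, Eq. (B2) gives
$$z_{H_5W}\,y_{H_5W}=-\tfrac12g^2M_Zs_Hc_H,\qquad z_{H_3W}=0,\qquad z_{H_3H_5}=-\tfrac12g_Zc_H .$$
Here $s_H^2=1-c_H^2$ is the fraction of $M_W^2$ due to the triplets. Both a $WH_5$ box and an $H_3H_5$ box contribute, the latter weighted by the $H_3^0H_3^\pm H_5^\mp$ coupling of the potential.

The scalar box (5) also occurs for sfermions with left–right mixing. Ref. [3] excludes bosonic boxes by charge conjugation. Reversing the loop does give $\langle K^S\rangle_{ji}=-\langle K^S\rangle_{ij}$, so the two orientations cancel for a CP-even scalar. For $A$ the coupling $y_{ij}$ changes sign too, and they add. Equation (15) shows that the sum is nonzero for unequal masses.

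Equation (7) applies to extended gauge groups with $W$–$W'$ mixing, such as left–right models.

## 4. Conclusions

Equations (4)–(8) give the full one-loop amplitude for $A\to Z\gamma\gamma$, and by crossing for $\gamma\gamma\to ZA$, in any CP-conserving renormalizable gauge theory. They extend the earlier formulas by three classes of bosonic boxes. In the THM one of these is required by gauge independence and can dominate the width near threshold. CP violation and numerical scans of the allowed parameter regions are not treated here.

## Appendix A: Loop integrals

Take the backgrounds $A=e^{-ipx}$, $Z=\varepsilon_1e^{ik_1x}$ and $\mathcal A=\varepsilon_2e^{ik_2x}+\varepsilon_3e^{ik_3x}$. The second-order propagators for spin $0$, $1$ and $\frac12$ are defined by
$$G^{-1}=P^2-m^2,\qquad(\hat G^{-1})^{\mu\nu}=(P^2-m^2)g^{\mu\nu}+2[P^\mu,P^\nu],\qquad\tilde G^{-1}=\not P^{\,2}-m^2 .$$
A prime denotes mass $m'$. We need the two-photon terms of
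$$\begin{aligned}
\mathcal T^S&=\mathrm{Tr}[\{Z,P\}\,GAG'],&\quad \mathcal T^W&=\mathrm{Tr}[Z_\mu\hat G^{\mu\nu}[P_\nu,A]G'],\\
\mathcal T^E&=\mathrm{Tr}[\{\not Z,\not P\}\,\tilde GA\tilde G'],& \mathcal T^N&=\mathrm{Tr}[\not Z\,\tilde G[\not P,A]\tilde G'],\\
\mathcal T^V&=\mathrm{Tr}[(\{Z,P\}-2f_1e^{ik_1x})\,\hat GA\hat G'].
\end{aligned}$$
We show that, with $K^V=4K^S+2K^\sigma$,
$$\mathcal T^X=\frac{i\alpha Q^2}{\pi}\sum_n\langle K^X_n\rangle_{mm'}T_n+(2\leftrightarrow3).\tag{A1}$$
Only boxes of rank at most three and triangles of rank at most one occur, so all integrals converge. We take the masses large enough that $\Delta>0$ and then continue analytically.

**Parametrization.** Place $A$ at $\tau=0$ and boson $i$ at $\tau_i$ on a loop of unit length. The Feynman parameters are the distances between neighbouring vertices. Write the momentum at position $\tau$ as $L+\sum_j[\theta(\tau_j-\tau)-\tau_j]k_j$. The combined denominator is then $L^2-\Delta$.

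Each photon vertex is $-eQ$ times
$$2\varepsilon_i\cdot\Big(L+\sum_{j\ne i}d_{ij}k_j\Big)-\Sigma_i,\qquad \Sigma_i=0,\ \ 2f_i,\ \ \not k_i\!\not\varepsilon_i\quad\text{for spin }0,\ 1,\ \tfrac12 .$$
We call the two terms orbital and spin. The $Z$ vertex in $\mathcal T^{S,E,V}$ has the same form with $i=1$. Matrices are ordered cyclically by decreasing $\tau$.

The $L$ integral gives $i/16\pi^2$ times the replacements $1\to\Delta^{-2}$ and $L^\mu L^\nu\to-g^{\mu\nu}/2\Delta$. Contracting two orbital vertices and adding their seagull gives $2\,\varepsilon_i\cdot\varepsilon_j(\delta_{ij}-1)/\Delta$, where $\delta_{ij}=\delta(\tau_i-\tau_j)$. The overall factor $ie^2Q^2/16\pi^2$ is one quarter of that in Eq. (A1).

**Partial integration.** We use the gauge of Eq. (12), and $\simeq$ denotes equality under the integral. The basic derivatives are
$$\partial_2\Delta^{-1}=\frac{\kappa_2d_{21}+s\,d_{23}}{\Delta^2},\qquad\partial_3\Delta^{-1}=\frac{\kappa_3d_{31}+s\,d_{32}}{\Delta^2},\qquad\partial_jd_{ij}=\delta_{ij}-1 .$$
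There are no boundary terms, since $\Delta$ takes equal values at $\tau_j=0,1$ for $j=2,3$, and $d_{ij}$ vanishes there. Insert $\mathbf F=4w\Omega$ in Eq. (12), with $w=1$ or $w=2d_{12}$. This gives
$$\frac{4w\,\Omega\cdot T}{\Delta^2}\simeq w\,(\varepsilon_1\cdot k_2)\Big[\frac{4d_{21}d_{31}e_2e_3}{\Delta^2}+\frac{2\,\varepsilon_2\cdot\varepsilon_3(\delta_{23}-1)}{\Delta}\Big]+\frac{2(\partial_2w)\,d_{31}e_3\;\varepsilon_1\cdot\varepsilon_2}{\Delta}.\tag{A2}$$
The bracket is the orbital factor of the two photons. After adding $(2\leftrightarrow3)$, the case $w=1$ gives $\varepsilon_1\cdot p$ times this factor. The case $w=2d_{12}$ gives the product of three orbital vertices. Similarly, for any $u(\tau_1,\tau_2)$,
$$u\,\Lambda\cdot T/\Delta^2\simeq u\,d_{31}e_3\,(\varepsilon_1f_2p)/\Delta^2.\tag{A3}$$
The remaining structures need no partial integration:
$$\varepsilon_1f_2f_3p=T_2+T_3,\qquad e_3\,\mathrm{tr}(f_1f_2)=2T_1,\qquad\mathrm{tr}(f_1f_2f_3)=T_2-(2\leftrightarrow3).\tag{A4}$$

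**The traces $\mathcal T^S$ and $\mathcal T^W$.** The first is purely orbital, and Eq. (A2) gives $8d_{12}\Omega=4K^S$. In the second, spin vertices occur only for $\tau<\tau_1$. The terms with zero, one and two of them are $4\Omega$, $-4\theta_{12}\Lambda$ and $4\theta_{12}\theta_{23}(0,1,1)$. Their sum is $4K^W$.

**The trace $\mathcal T^N$.** The Dirac traces are
$$\tfrac14\mathrm{tr}(\not a\,\Sigma_2\not b)=af_2b,\qquad\tfrac14\mathrm{tr}(\not a\,\Sigma_2\Sigma_3\not b)=\chi\,a\cdot b+a[f_2,f_3]b,$$
$$\tfrac14\mathrm{tr}(\not a\,\Sigma_2\not b\,\Sigma_3)=\chi\,a\cdot b-a\{f_2,f_3\}b .$$
The orbital term is $16\Omega$. A single spin vertex changes sign when it moves from one line to the other, which gives $-8\sigma_{12}\Lambda$.

With two spin vertices, $\chi\,\varepsilon_1\cdot p$ always has coefficient $+4$. The coefficient of $\varepsilon_1f_2f_3p$ is $+4$ if $\tau_2$ lies between $\tau_1$ and $\tau_3$ and $-4$ otherwise, that is, $4\sigma_{12}\sigma_{23}$. The total is $4K^N$.

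**The traces $\mathcal T^E$ and $\mathcal T^V$.** The orbital term is $16K^S$ in both, and terms with one spin vertex are traceless. For fermions,
$$\mathrm{tr}(\Sigma_i\Sigma_j)=2\,\mathrm{tr}(f_if_j),\qquad\mathrm{tr}(\Sigma_1\Sigma_2\Sigma_3)=4\,\mathrm{tr}(f_1f_2f_3).$$
The cyclic order $(1,2,3)$ occurs when $\sigma_{12}\sigma_{23}\sigma_{31}=-1$. By Eq. (A4), the terms $\Sigma_1\Sigma_2$, $\Sigma_1\Sigma_2\Sigma_3$ and $\Sigma_2\Sigma_3$ give the three components of $4K^\sigma$. For spin 1 both traces are twice as large. This proves Eq. (A1).

**Triangles.** For a loop with one scalar vertex, $\Delta=m^2-s\,b_{23}$. The orbital term is $2\,\varepsilon_2\cdot\varepsilon_3\int(\delta_{23}-1)\ln\Delta=8\chi J$, and two spin vertices give $-2I\,\mathrm{tr}(\Sigma_2\Sigma_3)$. In units of $ie^2Q^2\chi\phi/2\pi^2$,
$$\mathrm{Tr}[\phi G]=J,\qquad\mathrm{Tr}[\phi\hat G]=4J-2I,\qquad\mathrm{Tr}[\phi\tilde G]=4J-I.\tag{A5}$$

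## Appendix B: Derivation of the amplitude

We use the following standard result [9]. S-matrix elements are given by tree graphs built from the background-field effective action, and the gauges for quantum and background fields may be chosen independently. We take the Feynman gauge for the former and the unitary gauge for the latter.

**Topologies.** Every line outside the loop is neutral, and a background photon has no tree-level coupling to neutral fields. Both photons therefore attach to the loop. The fields $A$ and $Z$ either attach to it as well, or first merge into one neutral boson.

CP allows that boson to be a CP-even scalar or a vector with an imaginary generator. Such a vector has no diagonal couplings to charged fields, so its one-loop two-photon vertex vanishes. Only the $\phi$ poles and the irreducible $AZ\gamma\gamma$ vertex remain. No counterterm contributes at this order.

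**Quadratic Lagrangian.** Collect the scalars in a real vector $\Phi$ with vacuum value $|v\rangle$ and potential $\mathcal V$. Let $t_n$ be the Hermitian generators, which are antisymmetric and include the gauge couplings. Let $t_Z$ and $t_a$ be the combinations that multiply $Z$ and $W_a$. The orthonormal Goldstone states are $|\omega_a\rangle=t_a|v\rangle/M_a$, and the indices $I,J$ run over both $H_i$ and $\omega_a$.

For quantum fields $a^n_\mu$ and $\varphi$, add the gauge-fixing term $-\frac12\sum_n(D\cdot a^n+i\varphi^Tt_n\Phi)^2$. Here and in Eq. (B1), $D$ is the full background covariant derivative. With $\Pi=P+zZ$, the charged quantum fields have
$$\begin{aligned}
\mathcal L_2={}&S^\dagger[\Pi^2-\mathsf m^2(\Phi)]S-W_\mu^\dagger\big[(\Pi^2-\mathsf M^2(\Phi))g^{\mu\nu}+2[\Pi^\mu,\Pi^\nu]\big]W_\nu\\
&+\big(2iS_I^\dagger W_a^\mu\langle I|t_a|D_\mu\Phi\rangle+\text{h.c.}\big),
\end{aligned}\tag{B1}$$
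where $\mathsf M^2_{ab}=\langle t_a\Phi|t_b\Phi\rangle$ and $\mathsf m^2=\mathcal V''+\sum_n|t_n\Phi\rangle\langle t_n\Phi|$. Each $W_a$ also has two complex ghosts with operator $\Pi^2-\mathsf M^2(\Phi)$. The couplings are
$$\begin{aligned}
z_{IJ}&=\langle I|t_Z|J\rangle,&\quad z_{Ia}&=2\langle I|t_at_Z|v\rangle,&\quad [t_Z,t_b]&=\textstyle\sum_at_az_{ab},\\
iy_{IJ}&=\langle I|\partial_A\mathsf m^2|J\rangle,& iy_{Ia}&=\langle I|t_a|A\rangle,& iy_{ab}&=\partial_A\mathsf M^2_{ab},
\end{aligned}\tag{B2}$$
and $ig_\phi=\langle\phi|t_Z|A\rangle$. On physical states they agree with Table 1.

The effective action is $i\,\mathrm{Tr}\ln$ of the operator in Eq. (B1), plus the ghost term. The only $AZ$ contact vertex connects $S$ with $W$, so its trace vanishes. The mixing vertex is $2iy_{Ia}[P_\mu,A]+z_{Ia}Z_\mu$, and its two loop orientations are equal by transposition. The term bilinear in $A$ and $Z$ is therefore
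$$-\sum_{I,J}z_{IJ}y_{IJ}\,\mathcal T^S_{IJ}-4\sum_{a,I}z_{Ia}y_{Ia}\,\mathcal T^W_{aI}-\sum_{a,b}z_{ab}y_{ab}\,(\mathcal T^V-2\mathcal T^S)_{ab}.\tag{B3}$$

**Goldstone couplings.** Let $X$ be $A$ or $\phi$. We need three identities.

(i) Gauge invariance gives $\mathcal V''t_b\Phi=t_b\mathcal V'$. Differentiating along $X$ yields
$$M_b\langle I|\partial_X\mathcal V''|\omega_b\rangle=(M_X^2-m_I^2)\langle I|t_b|X\rangle,$$
where $m_I=0$ for a Goldstone state.

(ii) Since $X$ is orthogonal to every $t_n|v\rangle$, we have $\langle v|[t_a^\dagger,t_b]|X\rangle=0$. Hence
$$\langle t_av|t_bX\rangle=\langle t_aX|t_bv\rangle=\tfrac12\partial_X\mathsf M^2_{ab}.$$

(iii) Put $Y_{ab}=\langle v|t_a^\dagger t_bt_Z|v\rangle$. Commuting $t_Z$ gives $M_aM_bz_{\omega_a\omega_b}=Y_{ab}+M_a^2z_{ab}$, which must be symmetric in $a,b$. Transposition gives
$$Y_{ab}+Y_{ba}=\langle v|t_Z[t_a^\dagger,t_b]|v\rangle=-M_Z^2z_{ab}.$$
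Together these imply $Y_{ab}=\frac12z_{ab}(M_b^2-M_a^2-M_Z^2)$.

Inserting (i)–(iii) in Eq. (B2), with the gauge-fixing part of $\mathsf m^2$ included, we obtain
$$\begin{aligned}
z_{i\omega_a}&=\frac{z_{ia}}{2M_a},&\quad y_{i\omega_a}&=M_a\rho_{ai}\,y_{ia},\\
z_{\omega_ba}&=\frac{M_a^2-M_b^2-M_Z^2}{M_b}\,z_{ab},& y_{\omega_ba}&=-\frac{y_{ab}}{2M_b},\\
z_{\omega_a\omega_b}&=\frac{M_a^2+M_b^2-M_Z^2}{2M_aM_b}\,z_{ab},& y_{\omega_a\omega_b}&=\frac{M_a^2+M_b^2+M_A^2}{2M_aM_b}\,y_{ab},
\end{aligned}\tag{B4}$$
and $g_{\phi\omega_a}=(1+M_\phi^2/2M_a^2)\,g_{\phi a}$. In this gauge $\omega_a$ propagates with mass $M_a$. Equations (B3), (B4) and (A1) give Eqs. (5)–(7).

**Fermions.** With $S_f=(\not P-m_f)^{-1}$, the bilinear term of $-i\,\mathrm{Tr}\ln$ is
$$\sum_{f,g}\mathrm{Tr}\big[\not Z(z^V_{fg}+z^A_{fg}\gamma_5)\,S_f\,A\,(y^S_{fg}+y^P_{fg}\gamma_5)\,S_g\big].$$
Every nonzero trace carries a mass factor and converges, so we may work in four dimensions.

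Under reversal of the loop, the $z^Vy^P$ trace is odd and the $z^Ay^S$ trace is even. Their coefficients have the opposite symmetries, so both terms cancel in the sum. Using $\gamma_5S(m)\gamma_5=-S(-m)$, the rest is
$$\sum_{f,g}\big[z^V_{fg}y^S_{fg}\,\Psi(m_f,m_g)-z^A_{fg}y^P_{fg}\,\Psi(-m_f,m_g)\big],\qquad\Psi=\mathrm{Tr}[\not ZS_fAS_g].$$
Since $S=(\not P+m)\tilde G$,
$$\Psi=m_g\mathrm{Tr}[\not Z\not P\,\tilde G_fA\tilde G_g]+m_f\mathrm{Tr}[\not Z\,\tilde G_fA\tilde G_g\not P].$$
The sum of these two traces is $\mathcal T^E$. Their difference is $\mathcal T^N$, because $\not P$ commutes with $\tilde G$. Thus $\Psi=\frac12(m_+\mathcal T^E-m_-\mathcal T^N)$, which gives Eq. (8).

**Poles.** The tree-level equation $(\Box+M_\phi^2)\phi=-2g_\phi Z\cdot\partial A$ gives the amplitude $\phi=2ig_\phi\,\varepsilon_1\cdot p/(M_\phi^2-s)$. The term of the effective action linear in $\phi$ is
$$-i\sum_Ig_{\phi I}\mathrm{Tr}[\phi G_I]-i\sum_ag_{\phi a}\big(\mathrm{Tr}[\phi\hat G_a]-2\,\mathrm{Tr}[\phi G_a]\big)+i\sum_fg_{\phi f}m_f\mathrm{Tr}[\phi\tilde G_f].$$
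With Eq. (A5) this gives Eqs. (4) and (9), and the derivation is complete.

## Appendix C: Check in the unitary gauge

We use dimensional regularization. For a source-free photon field, $P_\mu\hat G^{\mu\nu}=GP^\nu$. The unitary-gauge propagator is therefore
$$\mathcal U_a^{\mu\nu}=\hat G_a^{\mu\nu}-P^\mu G_aP^\nu/M_a^2,\qquad P_\mu\,\mathcal U_a^{\mu\nu}=-P^\nu/M_a^2 .$$
Every difference from Appendix B is a multiple of
$$\vartheta_a=\mathrm{Tr}[G_aZ\cdot[P,A]]=\frac{i\alpha Q^2}{\pi}\,2J_aT_3+(2\leftrightarrow3).$$

**Poles.** The identity $P_\mu\phi P^\mu=\frac12\{P^2,\phi\}+\frac12\Box\phi$ shows that $\mathrm{Tr}[\phi\,\mathcal U_a]$ gives Eq. (9) with $M_\phi^2\to s$. The amplitude shifts by $-\sum_{a,\phi}g_\phi g_{\phi a}\vartheta_a/M_a^2$, which is Eq. (10).

**$WH$ boxes.** The $A$ vertex is $iy_{ia}(2[P_\mu,A]+AP_\mu)$. Using $2[P_\mu,A]P^\mu=[P^2,A]-M_A^2A$, we find
$$(2[P_\mu,A]+AP_\mu)\,\mathcal U_a^{\mu\nu}=2[P_\mu,A]\hat G_a^{\mu\nu}+\rho_{ai}AG_aP^\nu-G_i^{-1}AG_aP^\nu/M_a^2 .$$
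The first two terms reproduce Eq. (6). The last cancels the scalar propagator and, together with its conjugate, adds $z_{ia}y_{ia}\vartheta_a/M_a^2$.

**$WW$ boxes.** The $Z$ vertex and its divergence are
$$\mathcal X^{\mu\nu}=\{Z,P\}g^{\mu\nu}-2f_1^{\mu\nu}e^{ik_1x}-Z^\mu P^\nu-P^\mu Z^\nu,$$
$$P_\mu\mathcal X^{\mu\nu}=-Z_\mu(\mathcal U_a^{-1})^{\mu\nu}+(M_Z^2-M_a^2)Z^\nu .$$
Applying this relation, its conjugate and the preceding identities to the two longitudinal terms gives
$$\begin{aligned}
\mathrm{Tr}[\mathcal X\,\mathcal U_aA\,\mathcal U_b]={}&\mathcal T^V_{ab}+(\rho_{ab}-2)\,\mathcal T^S_{ab}\\
&+\Big[\frac{M_b^2-M_a^2+M_Z^2}{M_b^2}\,\mathcal T^W_{ab}+\frac{M_a^2+3M_b^2-M_Z^2}{4M_a^2M_b^2}\,\vartheta_a-(a\leftrightarrow b)\Big].
\end{aligned}$$
Summed with weight $-z_{ab}y_{ab}$, this is Eq. (7) plus $\vartheta$ terms.

**Cancellation.** The total coefficient of $\vartheta_a/M_a^2$ is the right side of Eq. (11) minus its left side. To prove Eq. (11), evaluate $i\langle A|t_Z\{t_a^\dagger,t_a\}|v\rangle$ in two ways.

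Inserting the neutral scalars gives $\sum_\phi g_\phi g_{\phi a}$. Goldstone states drop out because $\mathsf M^2_{aa}$ is stationary along gauge orbits. Commuting $t_Z$ to the right and inserting the charged scalars gives $\sum_Iz_{Ia}y_{Ia}-2\sum_bz_{ab}y_{ab}$. By Eq. (B4) this is the right side of Eq. (11). The two gauges therefore give the same amplitude.

## References

[1] ATLAS Collaboration, arXiv:1502.04478 and arXiv:2311.04033.

[2] R. Sánchez-Vélez and G. Tavares-Velasco, Phys. Rev. D **97** (2018) 095038, arXiv:1802.01222; Phys. Rev. D **99** (2019) 055024, arXiv:1901.05399.

[3] G. J. Gounaris, P. I. Porfyriadis and F. M. Renard, arXiv:hep-ph/0103135.

[4] B. A. Kniehl and C. P. Palisoc, arXiv:1112.1575.

[5] D. T. Tran, T. H. Nguyen and K. H. Phan, arXiv:2503.22974.

[6] D. T. Tran, V. Q. Phong and K. H. Phan, arXiv:2610.17801.

[7] C. Degrande, K. Hartling and H. E. Logan, arXiv:1708.08753.

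[8] L. T. Hue, A. B. Arbuzov, T. T. Hong, T. P. Nguyen, D. T. Si and H. N. Long, arXiv:1712.05234.

[9] L. F. Abbott, M. T. Grisaru and R. K. Schaefer, Nucl. Phys. B **229** (1983) 372; A. Denner, G. Weiglein and S. Dittmaier, Nucl. Phys. B **440** (1995) 95.

[10] A. G. Morgan, Phys. Lett. B **351** (1995) 249.

[11] Z. Bern and D. A. Kosower, Nucl. Phys. B **379** (1992) 451; M. J. Strassler, Nucl. Phys. B **385** (1992) 145; C. Schubert, Phys. Rept. **355** (2001) 73, arXiv:hep-th/0101036.

[12] T. Hahn and M. Pérez-Victoria, Comput. Phys. Commun. **118** (1999) 153; A. Denner, S. Dittmaier and L. Hofer, Comput. Phys. Commun. **212** (2017) 220.

[13] J. F. Gunion, H. E. Haber and J. Wudka, Phys. Rev. D **43** (1991) 904.

[14] A. Arhrib et al., Phys. Rev. D **84** (2011) 095005, arXiv:1105.1925.

[15] H. Georgi and M. Machacek, Nucl. Phys. B **262** (1985) 463.
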